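\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uz}{\mathbf{z}}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[Uniform approximation to successive powers]%
{A short proof of the Po\"els--Roy bound for uniform approximation
to successive powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Po\"els and Roy proved that the uniform exponent $\hlambda_n(\xi)$ of
simultaneous rational approximation to $\xi,\dots,\xi^n$ satisfies
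$1/\hlambda_n(\xi)\ge n/2+a\sqrt{n}+1/3$ with $a=(1-\log 2)/2\simeq 0.153$,
whenever $n\ge2$ and the real number $\xi$ is not algebraic of degree at most
$n$. We give a short proof of this, for every $n\ge 2$, from classical results
of Dirichlet, Gelfond, Siegel and Khintchine. The argument also raises the
asymptotic coefficient of $\sqrt{n}$ to $1/\sqrt{8}\simeq 0.354$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Davenport and Schmidt \cite{DS1969} discovered that a real number $\xi$ has
good approximations by algebraic integers as soon as its powers are not
uniformly well approximated by rational numbers. To state this precisely, let
$n\ge 1$ be an integer, assume that $[\bQ(\xi):\bQ]>n$, and consider the system
\[
 1\le x_0\le X, \qquad \max_{1\le r\le n}|x_0\xi^r-x_r|\le X^{-\lambda}.
\]
The exponent $\hlambda_n(\xi)$ is the supremum of the numbers $\lambda$ for
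which it is solvable in integers for all large $X$. Asking only for an
unbounded set of $X$ defines $\lambda_n(\xi)$. Dirichlet's theorem gives
$\lambda_n(\xi)\ge\hlambda_n(\xi)\ge 1/n$. Davenport and Schmidt showed that
\begin{equation}
\label{intro:eq:tau}
 \tau_{n+1}(\xi)\ge 1+1/\hlambda_n(\xi),
\end{equation}
where $\tau_{n+1}(\xi)$ is the supremum of the numbers $\tau$ such that
$|\xi-\alpha|\le H(\alpha)^{-\tau}$ for infinitely many algebraic integers
$\alpha$ of degree at most $n+1$, and $H$ is the naive height.

They also proved that $1/\hlambda_n(\xi)\ge\lfloor n/2\rfloor$, and Laurent
\cite{La2003} replaced $\lfloor n/2\rfloor$ by $\lceil n/2\rceil$. For $n=2$,
their bound $1/\hlambda_2(\xi)\ge(1+\sqrt5)/2$ is sharp, by a theorem of Roy
\cite{Ro2004}. Further gains were made by Roy \cite{Ro2008} for $n=3$, and by
Schleischitz \cite{Sc2017,Sc2020} and Badziahin \cite{Ba2022} for even $n$.
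The first lower bound to exceed $n/2$ by an unbounded amount was the
following \cite[Theorem~1.1]{PR2022}.

\begin{theorem}[Po\"els--Roy]
\label{intro:thm:PR}
Let $n\ge 2$ and let $\xi\in\bR$ satisfy $[\bQ(\xi):\bQ]>n$. With
$a=(1-\log 2)/2$, we have
\[
 \hlambda_n(\xi)\le\frac{1}{n/2+a\sqrt{n}+1/3}.
\]
\end{theorem}

The proof in \cite{PR2022} deals with the spaces spanned by blocks of
coordinates of up to about $\sqrt n$ independent minimal points. It controls
their dimensions through the Hilbert function of a graded module, bounds their
heights in two ways, and proceeds by induction on the dimension. It ends with
an optimization that is checked by computer for $12\le n<900$, while the
degrees $4\le n\le 11$ are covered by two further theorems.

The purpose of this note is to give a proof that needs none of these steps.
It also yields the next estimate, which is stronger for each $n\ge4$.

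\begin{theorem}
\label{intro:thm:new}
Under the same hypotheses, we have
\[
 \frac{1}{\hlambda_n(\xi)}\ge\frac n2+\frac{\sqrt{8n+9}-1}{8}.
\]
\end{theorem}

By \eqref{intro:eq:tau}, it follows that
$\tau_{n+1}(\xi)\ge n/2+(\sqrt{8n+9}+7)/8$. The table shows the two lower
bounds for $1/\hlambda_n(\xi)-n/2$, truncated to three decimals.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
 n & 4 & 5 & 9 & 20 & 35 & 100\\ \hline
 \text{Theorem \ref{intro:thm:PR}}
   & 0.640 & 0.676 & 0.793 & 1.019 & 1.241 & 1.867\\ \hline
 \text{Theorem \ref{intro:thm:new}}
   & 0.675 & 0.750 & 1.000 & 1.500 & 2.000 & 3.430\\ \hline
\end{array}
\]
We do not reprove the supplementary estimates
\cite[Theorems 1.2 and 1.3]{PR2022}, which are sharper in low degree. As their
lower bounds for $1/\hlambda_n(\xi)$ are less than $\lfloor n/2\rfloor+2$,
Theorem~\ref{intro:thm:new} improves on them for odd $n\ge21$ and for even
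$n\ge36$.

Our argument joins two earlier ideas. Both involve Mahler's exponent
$\omega_\ell(\xi)$, the supremum of the numbers $\omega$ such that
$0<|P(\xi)|\le\norm{P}^{-\omega}$ for infinitely many $P\in\bZ[T]$ of degree at
most $\ell$. Here $\norm{P}$ is the largest absolute value of a coefficient.
The first idea is due to Badziahin \cite{Ba2022}. He takes a short vector in
the kernel of a Hankel matrix attached to a minimal point and carries it from
each minimal point to the next. For transcendental $\xi$, this gives him the
conditional bound
\begin{equation}
\label{intro:eq:Ba}
 \hlambda_n(\xi)\le\frac1{n-\ell}
 \quad\text{if}\quad
 1\le n-2\ell-1<\frac{\ell}{\omega_\ell(\xi)+1-\ell}.
\end{equation}
The second is an inequality of Schleischitz \cite[Theorem 2.1]{Sc2017}, which
implies that
\begin{equation}
\label{intro:eq:Sc}
 \hlambda_n(\xi)\le
 \max\Big\{\frac1{\omega_\ell(\xi)},\,\frac1{n+1-\ell}\Big\}
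 \qquad(1\le\ell\le n).
\end{equation}
Our starting point is that \eqref{intro:eq:Sc} removes the condition in
\eqref{intro:eq:Ba} when $n-2\ell$ is at most about $\sqrt{n/2}$. Indeed, let
$n=2\ell+k$ with $k\ge2$ and $\ell\ge k^2-1$. Then \eqref{intro:eq:Ba} applies
if $\omega_\ell(\xi)<n-\ell$, and \eqref{intro:eq:Sc} gives the same conclusion
otherwise.

This already produces a gain of order $\sqrt n$. However, the resulting lower
bounds for $1/\hlambda_n(\xi)$ are integers, and they are too weak for small
$n$. We therefore recast Badziahin's argument as an inequality between
$\lambda_n(\xi)$ and $\hlambda_n(\xi)$ that depends on $\ell$, and we eliminate
$\lambda_n(\xi)$ by using two consecutive values of $\ell$.

Section \ref{sec:minimal} lists the classical facts on which the proof relies.
Section \ref{sec:small} proves \eqref{intro:eq:Sc}, together with a known
statement on the rank of Hankel matrices, from a single lemma. The main
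inequality is established in Section \ref{sec:main}, and both theorems are
deduced from it in Section \ref{sec:proofs}.

\section{Classical tools and minimal points}
\label{sec:minimal}

Throughout, $n\ge2$ and $\xi\in\bR$ are fixed, with $[\bQ(\xi):\bQ]>n$. We
write $\bZ[T]_{\le d}$ for the set of integer polynomials of degree at most
$d$, and similarly over $\bQ$. Implied constants depend only on $n$, on $\xi$
and on exponents fixed in the course of a proof. We use the following four
results, in which $1\le d\le n$.

\begin{itemize}
\item \emph{Dirichlet's theorem} \cite[Chapter II]{Schm1980}. For each $H\ge1$,
there is a non-zero $B\in\bZ[T]_{\le d}$ with $\norm{B}\le H$ and
$|B(\xi)|\ll H^{-d}$.
\item \emph{Gelfond's lemma} \cite[Lemma A.3]{Bu2004}. We have
$\norm{PQ}\asymp\norm{P}\,\norm{Q}$ for all $P,Q\in\bZ[T]_{\le n}$.
\item \emph{Siegel's lemma} \cite[Theorem 1]{BV1983}. Let $1\le p<q\le n+1$. If
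a $p\times q$ integer matrix has rank $p$ and its minors of order $p$ are at
most $D$ in absolute value, then its kernel contains a non-zero point of
$\bZ^q$ of norm $\ll D^{1/(q-p)}$.
\item \emph{Khintchine's inequality} \cite[Chapter IV]{Schm1980}. We have
$d\lambda_d(\xi)\le\omega_d(\xi)+1-d$.
\end{itemize}

For an integer point $\uz=(z_0,\dots,z_d)$ with $d\ge0$, put
\[
 L(\uz)=\max_{0\le r\le d}|z_0\xi^r-z_r|.
\]
The minimum of $L(\ux)$ over the points $\ux\in\bZ^{n+1}$ with $1\le x_0\le X$
is a positive non-increasing step function of $X\ge1$ which tends to $0$. Let
$1=X_0<X_1<\cdots$ be the left endpoints of its steps, and let
$L_0>L_1>\cdots$ be its values there. For each $i$, choose $\ux_i\in\bZ^{n+1}$
with first coordinate $X_i$ and $L(\ux_i)=L_i$. These are the \emph{minimal
points} of \cite{DS1969}. We work with the reciprocals of the exponents. By
their definition,
\begin{equation}
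\label{minimal:eq:vw}
 v:=\frac1{\lambda_n(\xi)}=\liminf_{i\to\infty}\frac{\log X_i}{-\log L_i}
 \et
 w:=\frac1{\hlambda_n(\xi)}=\limsup_{i\to\infty}\frac{\log X_{i+1}}{-\log L_i},
\end{equation}
and $0\le v\le w\le n$. In particular,
\begin{equation}
\label{minimal:eq:u}
 \lim_{i\to\infty}X_{i+1}^{1/u}L_i=0\quad\text{for each $u>w$.}
\end{equation}

We regard a point $\ux=(x_0,\dots,x_n)\in\bZ^{n+1}$ as the linear form on
$\bQ[T]_{\le n}$ given by $\ux(T^r)=x_r$. For $P\in\bZ[T]_{\le n}$, the number
$\ux_i(P)$ is then an integer, and
\begin{equation}
\label{minimal:eq:eval}
 \ux_i(P)=X_iP(\xi)+\cO(\norm{P}L_i).
\end{equation}
If $P$ is fixed and non-zero, then $P(\xi)\neq0$, and so
\begin{equation}
\label{minimal:eq:nonzero}
 \ux_i(P)\neq0\quad\text{for all large $i$.}
\end{equation}
Finally, for $0\le\ell\le n$, we form the Hankel matrix
\[
 M_\ell(\ux)=(x_{r+s})_{0\le r\le\ell,\ 0\le s\le n-\ell}.
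\]
It represents the bilinear form $(A,P)\mapsto\ux(AP)$ on
$\bQ[T]_{\le\ell}\times\bQ[T]_{\le n-\ell}$.

\section{Polynomials of small degree}
\label{sec:small}

We first show that a linear relation between the rows of $M_\ell(\ux_i)$, read
as a polynomial, has a factor that is very small at $\xi$.

\begin{lemma}
\label{small:lemma}
Let $\ell\ge1$ be an integer and let $w<u<n+1-\ell$. For each large enough $i$,
the following holds. If $A\in\bZ[T]_{\le\ell}$ is non-zero and $\ux_i(T^sA)=0$
for $0\le s\le n-\ell$, then $A$ has a non-constant divisor $G$ in $\bZ[T]$
with
\[
 \norm{G}\ll X_i^{1/u}\et |G(\xi)|\ll X_i^{-1}.
\]
\end{lemma}

\begin{proof}
Put $d=n+1-\ell$, so that $1\le d\le n$. Dirichlet's theorem provides a
non-zero $B\in\bZ[T]_{\le d}$ with $\norm{B}\le X_i^{1/u}$ and
$|B(\xi)|\ll X_i^{-d/u}$. By \eqref{minimal:eq:eval},
\[
 |\ux_i(T^sB)|\ll X_i^{1-d/u}+X_i^{1/u}L_i\qquad(0\le s\le n-\deg B).
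\]
The right hand side tends to $0$, by \eqref{minimal:eq:u} and because $u<d$.
So these integers vanish when $i$ is large.

Let $G\in\bZ[T]$ be a primitive greatest common divisor of $A$ and $B$. Each
multiple $F$ of $G$ in $\bQ[T]_{\le n}$ can be written as $F=UA+VB$ with
$U,V\in\bQ[T]$ and $\deg U<\deg B$. Then $\deg U\le n-\ell$, so both $UA$ and
$VB=F-UA$ have degree at most $n$, and $\ux_i$ vanishes on each of them. Thus
$\ux_i(F)=0$. Since $\ux_i(1)=X_i\neq0$, the polynomial $G$ is not constant.
As $G$ divides $B$ in $\bZ[T]$, Gelfond's lemma gives $\norm{G}\ll X_i^{1/u}$.
As $\ux_i(G)=0$, the estimates \eqref{minimal:eq:eval} and \eqref{minimal:eq:u}
give $X_i|G(\xi)|\ll\norm{G}L_i\ll1$.
\end{proof}

Part (i) of the next proposition is Schleischitz's bound \eqref{intro:eq:Sc}.
Part (ii) is due to Badziahin and Schleischitz \cite[Lemma 3.1]{BS2021}, who
built on ideas of Laurent \cite{La2003}.

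\begin{prop}
\label{small:prop}
Let $\ell$ be an integer with $1\le\ell<n+1-w$. Then
\begin{itemize}
\item[(i)] $\omega_\ell(\xi)\le w$;
\item[(ii)] $M_\ell(\ux_i)$ has rank $\ell+1$ for all large $i$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose not, and choose $u_0$ and $u$ with
$w<u_0<u<\min\{\omega_\ell(\xi),n+1-\ell\}$. There are infinitely many
irreducible $A\in\bZ[T]_{\le\ell}$ with $|A(\xi)|\le\norm{A}^{-u}$. Otherwise
the estimate $|A(\xi)|\gg\norm{A}^{-u}$ would hold for all irreducible
$A\in\bZ[T]_{\le\ell}$, hence for all non-zero ones by Gelfond's lemma, and we
would get $\omega_\ell(\xi)\le u$.

For such an $A$, define $i$ by $X_i\le\norm{A}^{u_0}<X_{i+1}$. By
\eqref{minimal:eq:eval},
\[
 |\ux_i(T^sA)|\ll\norm{A}^{u_0-u}+X_{i+1}^{1/u_0}L_i\qquad(0\le s\le n-\ell).
\]
So these integers vanish when $\norm{A}$ is large, and Lemma \ref{small:lemma}
applies. Since $A$ is irreducible, we have $G=\pm A$. Thus
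$\norm{A}\ll X_i^{1/u}\le\norm{A}^{u_0/u}$, which fails for large $\norm{A}$.

(ii) Choose $u$ with $w<u<n+1-\ell$. If the rows of $M_\ell(\ux_i)$ are linearly
dependent and $i$ is large, the lemma provides $G\in\bZ[T]_{\le\ell}$ with
$0<|G(\xi)|\ll X_i^{-1}\ll\norm{G}^{-u}$. If this happened for infinitely many
$i$, we would get $\omega_\ell(\xi)\ge u$, contrary to (i).
\end{proof}

\section{Main proposition}
\label{sec:main}

As in \cite{Ba2022}, we now take a small polynomial $P$ in the kernel of
$M_\ell(\ux_i)$ and follow it along the sequence of minimal points. At the
first point where $P$ leaves the kernel, its image $\uz$ gives a good
approximation to $(1,\xi,\dots,\xi^\ell)$, and Proposition \ref{small:prop}(i)
limits how good this can be. Points of the same kind as $\uz$ are constructed
in \cite[\S11]{PR2022}, where they serve for the estimates in low degree.

\begin{prop}
\label{main:prop}
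Let $\ell$ be an integer with $0\le\ell<n+1-w$. Then $2\ell\le n$, $\ell\le v$
and
\begin{equation}
\label{main:eq}
 n-\ell-v\le(n-2\ell)\,\frac{w+1-\ell}{w+1}\,(w-v).
\end{equation}
\end{prop}

\begin{proof}
Let $i$ tend to infinity through a set of indices for which
$X_i=L_i^{-v+o(1)}$. All terms $o(1)$ below refer to this limit. For large $i$,
the matrix $M_\ell(\ux_i)$ has rank $\ell+1$. This is clear if $\ell=0$, and is
Proposition \ref{small:prop}(ii) otherwise. As the matrix has $n-\ell+1$
columns, we get $2\ell\le n$. For $r=1,\dots,\ell$, subtracting $\xi^r$ times
the row of index $0$ from the row of index $r$ leaves entries $\cO(L_i)$. So
the minors of order $\ell+1$ are
\[
 \ll X_iL_i^\ell=L_i^{\ell-v+o(1)}.
\]
One of them is a non-zero integer, and therefore $\ell\le v$.

The right hand side of \eqref{main:eq} is thus non-negative, and we may assume
that $v<n-\ell$. Then $n-2\ell>0$, and
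\[
 c:=\frac{n-\ell-v}{n-2\ell}=1-\frac{v-\ell}{n-2\ell}
\]
satisfies $0<c\le1$. Siegel's lemma provides a non-zero
$P\in\bZ[T]_{\le n-\ell}$ with
\[
 \ux_i(T^rP)=0\quad(0\le r\le\ell)
 \et
 \norm{P}\le L_i^{c-1+o(1)}.
\]
By \eqref{minimal:eq:nonzero}, there is a smallest $j\ge i$ for which the point
\[
 \uz=(z_0,\dots,z_\ell)
 =\big(\ux_{j+1}(P),\,\ux_{j+1}(TP),\dots,\ux_{j+1}(T^\ell P)\big)
 \in\bZ^{\ell+1}
\]
is non-zero. Since $L_j\le L_i$ and $c\le1$, we have
$\norm{P}L_j\le L_j^{c+o(1)}$. Since $\ux_j(P)=0$, the estimate
\eqref{minimal:eq:eval}, applied to $\ux_j$ and to $\ux_{j+1}$, gives
\[
 X_j|P(\xi)|\ll\norm{P}L_j
 \et
 z_r=X_{j+1}P(\xi)\,\xi^r+\cO(\norm{P}L_j)\quad(0\le r\le\ell).
\]
Using \eqref{minimal:eq:vw} to bound $X_{j+1}/X_j$, we deduce that
\begin{equation}
\label{main:eq:z}
 L(\uz)\ll\norm{P}L_j\le L_j^{c+o(1)}
 \et
 |z_0|\ll\frac{X_{j+1}}{X_j}\norm{P}L_j\le L_j^{-(w-v-c)+o(1)}.
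\end{equation}
In particular, $L(\uz)$ tends to $0$. As $\uz$ is a non-zero integer point, this
forces $z_0\neq0$ for large $i$. Hence $c\le w-v$, which is \eqref{main:eq}
when $\ell=0$.

Suppose now that $\ell\ge1$. Khintchine's inequality and Proposition
\ref{small:prop}(i) give
\[
 \lambda_\ell(\xi)\le\mu:=\frac{w+1-\ell}{\ell}.
\]
Since $\xi$ is irrational and $L(\uz)$ tends to $0$, the integer $|z_0|$ tends
to infinity. So $L(\uz)\ge|z_0|^{-\mu+o(1)}$, by the definition of
$\lambda_\ell(\xi)$. Comparing this with \eqref{main:eq:z}, we obtain
$c\le\mu(w-v-c)$. This means that
\[
 c\le\frac{\mu}{1+\mu}\,(w-v)=\frac{w+1-\ell}{w+1}\,(w-v),
\]
which is \eqref{main:eq}.
\end{proof}

\section{Proofs of the two theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{intro:thm:new}]
Put $S=2w-n$ and $t=w-\lfloor w\rfloor$. We claim that
\begin{equation}
\label{proofs:eq}
 \lfloor w\rfloor\ge n/2 \et w+1\le S(S+1)+2t(1-t).
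\end{equation}
This is clear if $w=n$. Otherwise, the integer $\ell=n-\lfloor w\rfloor$
satisfies $1\le\ell<n+1-w$, and Proposition \ref{main:prop} applies to both
$\ell$ and $\ell-1$. It gives $2\ell\le n$, which is the first claim. With
$\delta=w-v$ and $f(y)=(n-2y)(w+1-y)$, it also gives
\[
 \delta-t\le\frac{f(\ell)}{w+1}\,\delta
 \et
 \delta+1-t\le\frac{f(\ell-1)}{w+1}\,\delta.
\]
The second inequality excludes $\delta=0$, so $\delta>0$. Add the two
inequalities with weights $1-t$ and $t$, and divide by $\delta$. Since $f$ is
quadratic with leading coefficient $2$, we get
\[
 w+1\le(1-t)f(\ell)+tf(\ell-1)=f(\ell-t)+2t(1-t).
\]
As $f(\ell-t)=f(n-w)=S(S+1)$, this proves \eqref{proofs:eq}.

Now $w=(n+S)/2$ and $2t(1-t)\le1/2$. So \eqref{proofs:eq} gives $S\ge0$ and
$2S^2+S\ge n+1$. Therefore $S\ge(\sqrt{8n+9}-1)/4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm:PR}]
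We must show that $w\ge n/2+a\sqrt n+1/3$, where $a=0.1534\ldots<1/6$.

For $n\ge4$, it suffices by Theorem \ref{intro:thm:new} to check that
$(\sqrt{8n+9}-1)/8\ge(\sqrt n+2)/6$, that is, $3\sqrt{8n+9}\ge4\sqrt n+11$.
After squaring, this becomes $\sqrt n\,(7\sqrt n-11)\ge5$, which holds because
$\sqrt n\ge2$.

For $n=3$, the required bound is less than $2.1$. By \eqref{proofs:eq}, we have
$w\ge2$. If $w<2.1$, then $S<1.2$ and $t<0.1$, and \eqref{proofs:eq} gives
$3\le w+1<2.64+0.2$, a contradiction.

For $n=2$, the required bound is less than $1.6$. So it follows from the
estimate $w\ge(1+\sqrt5)/2$ of Davenport and Schmidt \cite[Theorem 1a]{DS1969},
whose argument we recall. We may assume that $w<2$. Then $w\ge v\ge1$, by
Proposition~\ref{main:prop} with $\ell=1$. Consecutive minimal points are not
proportional, since $X_i$ increases while $L_i$ decreases. Moreover, by
\eqref{minimal:eq:nonzero}, no rational plane contains all $\ux_i$ with $i$
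large. So $\ux_{i-1},\ux_i,\ux_{i+1}$ are linearly independent for infinitely
many $i$. By \eqref{minimal:eq:vw}, we have
$L_{i-1}\le X_i^{-1/w+o(1)}\le L_i^{1/w+o(1)}$, and thus, for these $i$,
\[
 1\le|\det(\ux_{i-1},\ux_i,\ux_{i+1})|\ll X_{i+1}L_iL_{i-1}
 \le L_i^{-w+1+1/w+o(1)}.
\]
Hence $w\ge1+1/w$, and so $w\ge(1+\sqrt5)/2$.
\end{proof}

\end{document}
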